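# A short proof of the Shibata–Yanagawa theorem on Specht ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibata and Yanagawa computed the Hilbert series of the Specht ideals of shapes $(n-d,d)$ and $(d,d,1)$ over an arbitrary field, and deduced their regularity in the Cohen–Macaulay case. We derive both series from one recurrence by counting an explicit basis. The only inputs are the classical fact that standard Specht polynomials span the Specht module, and the number of standard tableaux with two rows. The same count gives a short proof of the criterion for these ideals to be Cohen–Macaulay.

## 1. Introduction

Let $K$ be a field, $R=K[x_1,\dots,x_n]$ and $[n]=\{1,\dots,n\}$. For a partition $\lambda$ of $n$, a *tableau* $T$ of shape $\lambda$ is a bijective filling of the Young diagram of $\lambda$ by $[n]$. Its *Specht polynomial* $f_T$ is the product of all $x_j-x_i$ with $i$ above $j$ in the same column. Up to sign, $f_T$ depends only on the partition of $[n]$ into columns. The *Specht ideal* $I_\lambda\subseteq R$ is generated by all $f_T$ of shape $\lambda$.

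We write $H(M)=\sum_i(\dim_K M_i)t^i$, and put $\binom ab=0$ for $b<0$.

**Theorem 1** (Shibata–Yanagawa [SY1, Theorems 2.1 and 1.2]). *Let $K$ be any field.*

**(a)** *If $1\le d\le n/2$, then*
$$H(R/I_{(n-d,d)})=\frac{\sum_{i=0}^{d-1}\binom{n-d+i-1}{i}t^i+\binom{n-1}{d-2}t^d}{(1-t)^d}.$$

**(b)** *If $n=2d+1$ and $d\ge1$, then*
$$H(R/I_{(d,d,1)})=\frac{\sum_{i=0}^{d+1}\binom{d+i-1}{i}t^i}{(1-t)^{d+1}}.$$

**(c)** *If $R/I_{(n-d,d)}$ is Cohen–Macaulay and $d\ge2$, then its regularity is $d$. If $R/I_{(d,d,1)}$ is Cohen–Macaulay, then its regularity is $d+1$, and $I_{(d,d,1)}$ has a $(d+2)$-linear resolution.*

The Cohen–Macaulay hypothesis in (c) always holds in characteristic zero. So that this assertion is also proved here, we include the following criterion. It is not used in the proof of Theorem 1.

**Theorem 2** (see [EGL, Y, MW]). *Let $\lambda$ be one of the partitions in Theorem 1(a) or (b). Then $R/I_\lambda$ is Cohen–Macaulay if and only if $\operatorname{char}K=0$ or $\operatorname{char}K\ge n-\lambda_1$.*

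### Previous proofs

The proof of Theorem 1 in [SY1] uses the radicality of these ideals [Y] to obtain two recurrences. These do not determine the series for $(d,d,1)$. For that shape, a Gröbner basis computation reduces the problem to characteristic zero. There the ring is Cohen–Macaulay by a theorem of Etingof, Gorsky and Losev [EGL], proved with rational Cherednik algebras. A theorem of Rentería and Villarreal then gives a linear resolution, and hence the series.

Over $\mathbb C$, the result is also contained in earlier work of Berkesch Zamaere, Griffeth and Sam [BGS] on the corresponding subspace arrangements, whose ideals are Specht ideals by Li and Li [LL]. Shibata and Yanagawa note in [SY3, §2] that the computation in [BGS] is much quicker than theirs. The explicit resolutions in [SY2, SY3] are in characteristic zero and take Cohen–Macaulayness as known.

The shortest route to the full theorem that I can assemble from the literature is the following. In characteristic zero, Cohen–Macaulayness makes the coefficients of the numerator nonnegative. They are then forced by the number of generators and by the multiplicity, which is known from radicality. The result passes to all fields through the Gröbner bases of Haiman and Woo, for which Murai, Ohsugi and Yanagawa [MOY] gave a short proof.

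This route still depends on the Cohen–Macaulay theorem. That theorem comes either from [EGL] or from the elementary but long argument of McDaniel and Watanabe [MW], which also treats positive characteristic. The criterion in Theorem 2 goes back to [Y, Conjecture 5.5] and is credited to [MW] in [SY2, §2].

### What is new

The contribution is the proof. We give an explicit basis (Lemma 4) whose enumeration yields a single first-order recurrence covering both families over every field. The proof of (a) and (b) uses no radicality, Gröbner basis, Cohen–Macaulayness or change of characteristic. Theorem 2 is then deduced from the count, reversing the previous order of implication.

Several ideas are borrowed. Setting one variable to zero, comparing with the ideal of squarefree monomials, and treating each monomial multiplier separately all come from Yanagawa [Y]. Lemma 3 and equation (3) below are essentially his; see also [MW], where the generators are split according to their support relative to a fixed monomial. The smaller two-row shapes in our count appear in [SY1, §3]. The operator $\sum_i\partial/\partial x_i$ on squarefree forms is used in [MW]. No result of these papers is assumed.

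### Two classical facts

Given a total order on $[n]$, a tableau is *standard* if its rows and columns increase. Since letters can be renamed, the following hold for every total order.

**(S)** Over any field, each $f_T$ is a linear combination of Specht polynomials of standard tableaux of the same shape.

**(N)** For $a\ge b\ge0$, there are $\binom{a+b}{b}-\binom{a+b}{b-1}$ standard tableaux of shape $(a,b)$.

Fact (S) is the spanning half of the standard basis theorem [J, Theorem 8.4]: sending a tabloid to $\prod_i x_i^{\operatorname{row}(i)-1}$ sends the polytabloid of $T$ to $f_T$. Fact (N) is the ballot formula.

## 2. Proof of Theorem 1

Fix the length $m\ge1$ of the first row, and add boxes one at a time:
$$(m,0),\ (m,1),\ \dots,\ (m,m),\ (m,m,1).$$
Let $A_0,A_1,\dots,A_{m+1}$ be the quotients by the corresponding Specht ideals. Thus $A_d$ is a quotient of $K[x_1,\dots,x_{m+d}]$, and $A_0=0$. Put $h_d(t)=(1-t)^dH(A_d)$. We shall prove
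$$h_d(t)=\sum_{i=0}^{d-1}\binom{m+i-1}{i}t^i+\binom{m+d-1}{d-2}t^d\qquad(0\le d\le m+1).\tag{1}$$
For $1\le d\le m$ this is (a). For $d=m+1$ it is (b) for the shape $(m,m,1)$, because $\binom{2m}{m-1}=\binom{2m}{m+1}$.

To pass from $A_d$ to $A_{d+1}$, fix $0\le d\le m$. Set $n=m+d$, $R=K[x_1,\dots,x_n]$, and $x_G=\prod_{i\in G}x_i$ for $G\subseteq[n]$. Define
$$I=I_{(m,d)},\qquad J=\bigl(\,x_Cf_T : T\text{ has shape }(m,d),\ C\text{ is a column of }T\,\bigr)\subseteq I.$$
Columns of length one are included in this definition.

### Step 1. Removing a variable

**Lemma 3.** *There is a graded isomorphism $A_{d+1}\cong(R/J)[z]$, where $z$ is a variable of degree one.*

*Proof.* Let $U$ run over the tableaux of the shape defining $A_{d+1}$. Since $f_U$ is a product of differences,
$$f_U(x_1,\dots,x_{n+1})=f_U(x_1-x_{n+1},\dots,x_n-x_{n+1},0).$$
A linear change of variables therefore gives $A_{d+1}\cong(R/J')[z]$, where $J'$ is generated by the polynomials $f_U|_{x_{n+1}=0}$.

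Apply (S) with $n+1$ as the least letter. It shows that we need only those $U$ having $n+1$ in the first column. As partitions into columns, these are exactly the results of adding $n+1$ to a shortest column $C$ of a tableau $T$ of shape $(m,d)$. In that case $f_U|_{x_{n+1}=0}=\pm x_Cf_T$. So $J'$ is generated by the $x_Cf_T$ with $C$ a shortest column.

If $C$ is not a shortest column, then $C=\{i,j\}$ and $T$ has a column $\{k\}$. Multiply the identity
$$x_ix_j(x_i-x_j)=x_i\cdot x_j(x_i-x_k)-x_j\cdot x_i(x_j-x_k)$$
by the factors of $f_T$ from the other columns. This gives $x_Cf_T\in J'$. Hence $J'=J$. ∎

### Step 2. A basis of $I/J$

The idea is to let the meaning of "standard" depend on the monomial that multiplies $f_T$. The *support* of a monomial $u$ is $\operatorname{supp}u=\{i:x_i\mid u\}$.

For each $F\subseteq[n]$, fix a total order $<_F$ on $[n]$ in which the elements of $F$ are larger than all the other letters. Let $\mathcal T_F$ be the set of $<_F$-standard tableaux of shape $(m,d)$ whose second row contains $F$.

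Let $Q_k\subseteq R$ be the ideal spanned by the monomials whose support has at least $k$ elements. Each monomial of a Specht polynomial $f_T$ of shape $(m,d)$ has the form $x_G$, where $|G|=d$ and $G$ contains no whole column of $T$. Consequently
$$I\subseteq Q_d,\qquad J\subseteq Q_{d+1}.\tag{2}$$

**Lemma 4.** *The products $uf_T$, where $u$ is a monomial and $T\in\mathcal T_{\operatorname{supp}u}$, form a $K$-basis of $I/J$. Moreover,*
$$J=I\cap Q_{d+1}.\tag{3}$$

*Proof.* By (2), both assertions follow once we show that these products span $I$ modulo $J$ and are linearly independent modulo $Q_{d+1}$.

*Spanning.* By (S), the ideal $I$ is spanned by the products $uf_T$ with $T$ standard for $<_F$, where $F=\operatorname{supp}u$. If such a $T$ is not in $\mathcal T_F$, then some column $C$ has its top entry in $F$. The column increases, so $C\subseteq F$. Thus $x_C$ divides $u$, and $uf_T\in J$.

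*Independence.* Consider a finite sum $\sum_v vg_v$ over monomials $v$, where $g_v$ is a linear combination of the $f_T$ with $T\in\mathcal T_{\operatorname{supp}v}$. Suppose that the combination $g_u$ is nontrivial, and let $F=\operatorname{supp}u$.

In the lexicographic order induced by $<_F$, the leading monomial of $f_T$ for $T\in\mathcal T_F$ is the product of the variables in its second row. These monomials are distinct, since a standard two-row tableau is determined by its second row. So $g_u$ has leading monomial $x_B$ for some $d$-set $B\supseteq F$.

The monomial $ux_B$ has support $B$, so it is not in $Q_{d+1}$. It cannot cancel in the sum: if $ux_B=vx_G$ with $|G|=d$, then $G\subseteq B$, so $G=B$ and $v=u$. Hence $\sum_v vg_v\notin Q_{d+1}$. ∎

### Step 3. Counting

Let $|F|=c\le d$. In a tableau of $\mathcal T_F$, the letters of $F$ fill the last $c$ boxes of the second row. Deleting these boxes is a bijection onto the standard tableaux of shape $(m,d-c)$ on $[n]\setminus F$. By (N),
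$$|\mathcal T_F|=\binom{n-c}{d-c}-\binom{n-c}{d-1-c}.$$
This also holds for $c>d$, when both sides vanish. In words, $|\mathcal T_F|$ is the number of $d$-subsets of $[n]$ containing $F$, minus the number of $(d-1)$-subsets containing $F$.

The monomials with support contained in a given $k$-set have generating function $(1-t)^{-k}$. So Lemma 4 gives
$$H(I/J)=t^d\sum_u|\mathcal T_{\operatorname{supp}u}|\,t^{\deg u}=\binom nd\frac{t^d}{(1-t)^d}-\binom n{d-1}\frac{t^d}{(1-t)^{d-1}}.\tag{4}$$
By Lemma 3,
$$(1-t)H(A_{d+1})=H(R/J)=H(A_d)+H(I/J).$$
Multiplying by $(1-t)^d$, we obtain
$$h_{d+1}(t)=h_d(t)+\left[\binom nd-\binom n{d-1}\right]t^d+\binom n{d-1}t^{d+1}.$$
Formula (1) holds for $d=0$, where both sides are zero. It now follows by induction, since $n=m+d$ and Pascal's rule gives
$$\binom{n-1}{d-2}+\binom nd-\binom n{d-1}=\binom{n-1}{d}.$$
This proves (a) and (b).

For (c), note that $h_d(1)>0$, so $\dim A_d=d$ for $1\le d\le m+1$. Suppose $A_d$ is Cohen–Macaulay. Extend $K$ to an infinite field and factor out a regular sequence of $d$ linear forms. The resulting Artinian algebra has the same regularity as $A_d$ and has Hilbert series $h_d(t)$. Therefore
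$$\operatorname{reg}A_d=\deg h_d=d\qquad(2\le d\le m+1).$$
In the case $d=m+1$, the ideal $I_{(m,m,1)}$ has regularity $m+2$ and is generated in degree $m+2$. Its resolution is therefore linear. This completes the proof of Theorem 1. ∎

**Remark.** The ideal $Q_{d+1}$ is radical. So (3) and Lemma 3 also show, by induction on $d$, that all these Specht ideals are radical.

## 3. Proof of Theorem 2

We must show, for $0\le d\le m$, that $A_{d+1}$ is Cohen–Macaulay if and only if $d!\ne0$ in $K$. Since $A_1\cong K[z]$, we may assume $d\ge1$. We keep the notation of Section 2 and use the usual depth inequalities for short exact sequences [BH, Proposition 1.2.9].

For $0\le k\le n$, the module
$$P_k=Q_k/Q_{k+1}\cong\bigoplus_{|G|=k}\bigl(R/(x_j:j\notin G)\bigr)(-k)$$
is generated by the classes of the $x_G$. It has depth $k$ and Hilbert series $\binom nk t^k/(1-t)^k$. By (2) and (3), $I/J$ embeds in $P_d$. Calling the quotient $L$, we have exact sequences
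$$0\to I/J\to P_d\to L\to0,\qquad 0\to I/J\to R/J\to A_d\to0.\tag{5}$$

The derivation $D=\sum_i\partial/\partial x_i$ maps $Q_{k+1}$ into $Q_k$. For $r\in R$ and $g\in Q_d$ we have
$$D(rg)-rD(g)=D(r)g\in Q_d.$$
Thus $D$ induces an $R$-linear map $P_d\to P_{d-1}(-1)$. It kills every $f_T$, because it kills every $x_i-x_j$. So it induces a graded $R$-linear map
$$\delta:L\longrightarrow P_{d-1}(-1).$$
By (4), *the source and target of $\delta$ have the same Hilbert series.*

### Sufficiency

Suppose $d!\ne0$ in $K$. We show that $\delta$ is surjective. Given a $(d-1)$-set $G$, choose a $d$-set $E$ disjoint from it, which is possible because $n\ge2d$. Write $e_j(G)$ for the $j$th elementary symmetric polynomial in the variables indexed by $G$, with $e_{-1}=0$. Put
$$w_j=e_{d-1-j}(G)\,e_j(E)\qquad(0\le j\le d),$$
so that $w_0=x_G$ and $w_d=0$. From $De_k(X)=(|X|-k+1)e_{k-1}(X)$ we get
$$D\bigl(e_{d-1-j}(G)\,e_{j+1}(E)\bigr)=(d-j)w_j+(j+1)w_{j+1}\qquad(0\le j<d).$$
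The polynomial being differentiated lies in $Q_d$, and $d-j\neq0$ in $K$. By descending induction on $j$, the class of each $w_j$ is in the image of $\delta$. In particular, the image contains every generator $x_G$.

So $\delta$ is surjective, and equality of Hilbert series makes it an isomorphism. Hence $\operatorname{depth}L=d-1$, and the first sequence in (5) gives $\operatorname{depth}I/J\ge d$. By induction, $\operatorname{depth}A_d=d$, so the second sequence gives $\operatorname{depth}R/J\ge d$. By Lemma 3, $A_{d+1}$ has depth at least $d+1=\dim A_{d+1}$, and is Cohen–Macaulay.

### Necessity

First, if $A_{d+1}$ is Cohen–Macaulay, then so is $A_d$. Indeed, $R/J$ is Cohen–Macaulay by Lemma 3. The element $x_1\cdots x_{d+1}\in Q_{d+1}$ is a unit at the point $(1,\dots,1)$. So by (3), $R/J$ and $R/I$ have the same local ring at that point. Translation by $(1,\dots,1)$ preserves $I$. Hence the graded ring $A_d=R/I$ is Cohen–Macaulay at the origin, and therefore Cohen–Macaulay.

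Now suppose that $A_{d+1}$ is Cohen–Macaulay and that $p=\operatorname{char}K$ satisfies $0<p\le d$. By the previous paragraph we may assume $d=p$, with $A_d$ also Cohen–Macaulay. The sequences (5) give $\operatorname{depth}I/J\ge d$, and then $\operatorname{depth}L\ge d-1$. Every associated prime $\mathfrak p$ of $L$ satisfies $\dim R/\mathfrak p\ge\operatorname{depth}L$ [BH, Proposition 1.2.13]. So every nonzero submodule of $L$ has dimension at least $d-1$.

The kernel and cokernel of $\delta$ have the same Hilbert series. We reach a contradiction by showing that the cokernel is nonzero and has dimension at most $d-2$.

In the lowest degree, the image of $\delta$ is spanned by the polynomials $D(x_B)$ with $|B|=d=p$. The coefficients of each sum to $p=0$. So no generator $x_G$ is in the image, and the cokernel is nonzero.

For $|G|=d-1$ and $i\notin G$, we have $D(x_G^2x_i)\equiv x_G^2\pmod{Q_d}$. Thus the generator $x_G$ of the cokernel is annihilated by the ideal $(x_G)+(x_j:j\notin G)$, whose quotient ring has dimension $d-2$. The cokernel therefore has dimension at most $d-2$, which is the required contradiction. ∎

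## References

[BGS] C. Berkesch Zamaere, S. Griffeth and S. V Sam, *Jack polynomials as fractional quantum Hall states and the Betti numbers of the $(k+1)$-equals ideal*, Comm. Math. Phys. **330** (2014), 415–434.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[EGL] P. Etingof, E. Gorsky and I. Losev, *Representations of rational Cherednik algebras with minimal support and torus knots*, Adv. Math. **277** (2015), 124–180.

[J] G. D. James, *The Representation Theory of the Symmetric Groups*, Lecture Notes in Mathematics 682, Springer, 1978.

[LL] S.-Y. R. Li and W.-C. W. Li, *Independence numbers of graphs and generators of ideals*, Combinatorica **1** (1981), 55–61.

[MW] C. McDaniel and J. Watanabe, *Principal radical systems, Lefschetz properties, and perfection of Specht ideals of two-rowed partitions*, arXiv:2103.00759.

[MOY] S. Murai, H. Ohsugi and K. Yanagawa, *A note on the reducedness and Gröbner bases of Specht ideals*, Comm. Algebra **50** (2022), 5430–5434.

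[SY1] K. Shibata and K. Yanagawa, *Regularity of Cohen–Macaulay Specht ideals*, arXiv:2002.02221.

[SY2] K. Shibata and K. Yanagawa, *Elementary construction of minimal free resolutions of the Specht ideals of shapes $(n-2,2)$ and $(d,d,1)$*, arXiv:2010.06522.

[SY3] K. Shibata and K. Yanagawa, *Elementary construction of the minimal free resolution of the Specht ideal of shape $(n-d,d)$*, arXiv:2206.02701.

[Y] K. Yanagawa, *When is a Specht ideal Cohen–Macaulay?*, J. Commut. Algebra **13** (2021), 589–608.
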